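\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{times}
\def\ga{\gamma}
\def\z{\zeta}
\def\Q{\mathcal{Q}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\C{\mathbb{C}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\def\br{\mathbf{r}}
\def\bs{\mathbf{s}}
\def\wt{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\QED}{\hfill{\bf QED}\par\medskip}
\begin{document}

\centerline{\LARGE Riemann bilinear relation}
\bigskip
\centerline{\LARGE for arbitrary Baxter equations.}
\vskip 1.5cm
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.}
We prove the Riemann bilinear relation for deformed Abelian integrals
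attached to a Baxter equation of any order, with arbitrary Newton polygon
and arbitrary coefficients. The coupling constant is any point of
$\C\setminus(-\infty,0]$, so roots of unity are allowed. Explicit bases of
differentials are given, and differentials of the third kind are included.
This extends a theorem of Smirnov, which concerns hyper-elliptic curves at
points of the spectrum and was proved for small generic coupling.

\section{Introduction.}

Separation of variables reduces a quantum integrable model to the Baxter
equation, a difference equation which quantizes the spectral curve.
Integrals of products of its solutions replace the periods of the curve.
Smirnov \cite{qaf,sm} studied these integrals for an entire function which
solves the pair of dual equations
$$\Q(\z+i\ga)+\Q(\z-i\ga)=t(z)\Q(\z),\qquad
\Q(\z+i\pi)+\Q(\z-i\pi)=T(Z)\Q(\z),$$
where $t$ and $T$ are polynomials of degree $g+1$ in $z=e^{2\z}$ and
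$Z=e^{2\pi\z/\ga}$. The first equation supplies the differentials and the
second one the cycles. The main theorem of \cite{sm} is the Riemann
bilinear relation for the resulting $2g\times 2g$ matrix of integrals.

That theorem has three restrictions. The curve is hyper-elliptic. The
polynomial $t$ has to belong to the spectrum, since $\Q$ must exist.
Finally, the proof is given for generic $\ga$ with $0<\ga<\pi/(2g+2)$. In
this paper we remove all three.

It is convenient to rescale $\z$. Let $\ga=\pi\beta^2$ with
$\text{Re}\,\beta>0$, so that $\ga$ is any point of
$\C\setminus(-\infty,0]$. Put $q=e^{i\ga}$ and
$$z=e^{2\pi\beta\z},\quad Z=e^{2\pi\z/\beta},\quad
wf(\z)=f(\z+i\beta),\quad Wf(\z)=f(\z+i/\beta).$$
The variable of \cite{sm} is our $\pi\beta\z$, and the shifts $w,W$ used
there are inverse to ours. By a Baxter equation we mean
\begin{equation}
P\varphi=0,\qquad P=\sum_{j=0}^N t_j(z)w^j, \label{bax}
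\end{equation}
where the $t_j$ are Laurent polynomials and the Newton polygon $\Delta$ is
two-dimensional. The monomial $z^kw^j$ is drawn at the point $(k,j)$. We
take $\Delta$ without horizontal sides. This only fixes the choice of the
separated variable, because the automorphism $z\to zw^k$, $w\to w$ of the
algebra $wz=q^2zw$ removes horizontal sides for all but finitely many $k$.
So $t_0$ and $t_N$ are monomials, and we normalize $t_0=1$. Let $g$ and $n$
be the numbers of lattice points inside $\Delta$ and on its boundary.

For every such $P$ and every $\ga$ we define deformed differentials and
cycles, their intersection forms $\circ$, given by residues, and
regularized integrals $\langle\ ,\ \rangle$. Our Theorem (Section 5) states
that both spaces are symplectic of dimension $2g$, and that in any
canonical basis of cycles
$$\sum_{k=1}^g\bigl(\langle\ba,R_k\rangle\langle\bb,S_k\rangle-
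\langle\ba,S_k\rangle\langle\bb,R_k\rangle\bigr)=\ba\circ\bb .$$
It also gives a relation of size $2g+n-1$ which includes differentials of
the third kind. The curve may be singular or reducible, and $q$ may be a
root of unity. Section 6 recovers the integrals of \cite{sm}. We do not
study the spectral problem or the classical limit.

Let us mention other related work. Bilinear relations for integrals of
$q$-hypergeometric type are proved in \cite{abel,tar}, and a part of the
relations for the second order Baxter equation of the XXZ chain is proved
in \cite{jms}. Our use of two dual spaces of differentials follows the
theory of period relations for connections \cite{cm,fsy}. Symplectic
structures on moduli of difference equations were constructed algebraically
by Rains \cite{rains}, and Lemma 1 is the difference Drinfeld--Sokolov
reduction \cite{frs} with a bound on degrees. Away from the spectrum the
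dual equation is given by the monodromy matrix of Buslaev and Fedotov
\cite{bf}, who constructed the necessary entire solutions for a class of
$2\times2$ systems. We prove the version needed here in Section 3. The cut
plane appears as the natural domain of modular duality in \cite{gw}.

\section{Deformed Abelian differentials.}

This section is purely algebraic. Rows and columns of matrices are numbered
$0,\dots,N-1$. For the column $\psi=(w^j\varphi)_j$ equation (\ref{bax})
reads
\begin{equation}
w\psi=A(z)\psi . \label{sys}
\end{equation}
The companion matrix $A$ and its inverse are Laurent polynomials.

Let $M$, $M_+$, $M_-$ be the spaces of $N\times N$ matrices over
$\C[z^{\pm1}]$, $\C((z^{-1}))$, $\C((z))$. The signs $+$ and $-$ refer to
the two {\it ends} $z=\infty$ and $z=0$. We drop the subscript when the end
is fixed. Put
$$\sigma u=A^{-1}u(q^2z)A,\qquad \delta=\sigma-1,\qquad (u,v)=\tr uv .$$
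If $\CT$ denotes the constant term, then
$\CT(\sigma u,\sigma v)=\CT(u,v)$, that is
\begin{equation}
\CT(\sigma u,\delta v)=-\CT(\delta u,v). \label{parts}
\end{equation}

Let $[h_-(j),h_+(j)]$ be the section of $\Delta$ at height $j$. The
functions $\pm h_\pm$ are concave and vanish at $0$. The order $\ord_\pm$
of a series, or of a matrix of series, is the largest value of $\pm k$ over
the powers $z^k$ present in it. The {\it degree} of a matrix is
\begin{equation}
\deg_\pm u=\ord_\pm(D_\pm^{-1}uD_\pm),\qquad
D_\pm=\text{diag}\,(z^{-h_\pm(j)}). \label{deg}
\end{equation}
Clearly $\ord(u,v)\le\deg u+\deg v$.

\st{Definition 1.} A {\it differential} is a triple $\ba=(a;u_+,u_-)$ with
$a\in M$, $u_\pm\in M_\pm$ and $\deg_\pm(a-\delta u_\pm)\le0$. It is
{\it exact} if it equals
$$(\delta v;\,v+l_+,\,v+l_-),\qquad v\in M,\quad
\deg_\pm l_\pm\le0,\quad\deg_\pm\sigma l_\pm\le0 .$$
The quotient space is denoted by $H^\le$. Making all these inequalities
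strict we get {\it strict} differentials and the quotient space $H^<$. The
image of $H^<$ in $H^\le$ is denoted by $H$.
\medskip

One should think of $u_\pm$ as primitives of the singular parts of $a$.
Degree zero corresponds to a simple pole, so $H$ consists of differentials
of the first and second kind. At roots of unity $a$ does not determine its
primitives, and keeping them as a part of the data lets us treat all $q$
together.

\st{Definition 2.} Let $\ba=(a;u_\pm)$ and $\bb=(b;v_\pm)$ be
differentials, at least one of them strict. Then
\begin{equation}
\ba\circ\bb=\sum_\pm\pm\CT\bigl[(a-\delta u_\pm,v_\pm)-
(\sigma u_\pm,b)\bigr]. \label{pair}
\end{equation}

By (\ref{parts}), an end contributes
$\pm\CT[(a-\delta u,b-\delta v)-(a,b)]$ to $\ba\circ\bb+\bb\circ\ba$. The
first term has negative order, and the second cancels between the ends. So
the pairing is skew-symmetric. If $\bb=(\delta v;v+l_\pm)$, an end
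contributes $\pm\CT[(a-\delta u,l)+(a,v)]$ to $\ba\circ\bb$, and the same
argument applies. Hence (\ref{pair}) is defined on $H^<\times H^\le$ and on
$H\times H$.

To construct bases we identify a row $(x_0,\dots,x_{N-1})$ with the
operator $\sum x_kw^k$ modulo left multiples of $P$. If $u$ has rows $u_j$,
then the rows of $\sigma u$ are the following products of operators:
\begin{equation}
(\sigma u)_0\equiv-\sum_{j=1}^Nt_j\,w\,u_{j-1},\qquad
(\sigma u)_j\equiv w\,u_{j-1}\quad(j\ge1). \label{rows}
\end{equation}
An operator will also stand for the matrix which has it in row $0$ and
zeros elsewhere. The monomial $z^kw^j$ then has degree $\pm(k-h_\pm(j))$.
We use this formula for $j=N$ as well. Eliminating $w^N$ by means of $P$
does not raise the degree. The degree of a column is computed by placing it
in column $0$.

\st{Lemma 1.} {\it Let $a$ be a matrix and $\xi$ a column over one of our
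three rings. There is a unique matrix $p$ with column $0$ equal to $\xi$
such that $a-\delta p$ vanishes outside row $0$. The degrees of $p$ and
$\sigma p$ do not exceed $d=\max(\deg a,\deg\xi)$.}

\pf By (\ref{rows}) the condition is $wp_{j-1}=p_j+a_j-(\xi_j+a_{j0})P$
for $0<j<N$. In components,
\begin{equation}
p_{jk}(z)-p_{j-1,k-1}(q^2z)=(\xi_j+a_{j0})t_k-a_{jk},\qquad 1\le k\le N,
\label{rec}
\end{equation}
where $p_{jN}=a_{jN}=0$. Give the position $(j,k)$ the weight
$\rho_{jk}=\pm(h(j)-h(k))$. The RHS of (\ref{rec}) has order at most
$d-\rho_{jk}$. The diagonals with $j\ge k$ are found uniquely by going down
from column $0$, and those with $j<k$ by going up from column $N$. By
concavity the weight does not increase along the way. Hence
$\ord p_{jk}\le d-\rho_{jk}$, which means $\deg p\le d$.

Outside row $0$ we have $\sigma p=p+a$. Row $0$ of $\sigma p$ is
$-\sum_{0<j<N}t_j(p_j+a_j)-t_Nwp_{N-1}$. It has degree at most $d$ because
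$\ord t_j\le\pm h(j)$ and $\rho_{Nk}\le\rho_{N-1,k-1}$. \QED

For a lattice point $m=(k,j)$ write $\omega_m=z^kw^j$. Suppose
$0\le j<N$. Let $r_m$ be the matrix given by the operator $\omega_m$. Let
$p_m$ be the matrix of Lemma 1 for $a=0$ and $\xi_i=z^{-k}\delta_{ij}$.
Thus $\CT(r_m,p_{m'})=\delta_{mm'}$. Split $P=P_\le+P_>$, where $P_\le$
contains the powers $w^i$ with $i\le j$. We claim that
\begin{equation}
\delta p_m\equiv P_\le\,\omega_m^{-1}P_>-P_>\,\omega_m^{-1}P_\le .
\label{dp}
\end{equation}
Indeed, let $x=\omega_m^{-1}P_\le\equiv-\omega_m^{-1}P_>$. Using the first
expression for $i\ge j$ and the second for $i<j$, we see that the row
$w^ix$ has entry $z^{-k}\delta_{ij}$ in column $0$. By (\ref{rows}) these
are the rows of $p_m$, and
$\delta p_m\equiv-Px\equiv P\omega_m^{-1}P_>-P_>\omega_m^{-1}P$. This is
(\ref{dp}).

Formula (\ref{dp}) implies that
\begin{equation}
\deg_\pm\delta p_m<0\quad\text{if}\quad k=h_\pm(j). \label{bdry}
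\end{equation}
In fact, its RHS is a combination of the operators
$\omega_\nu\omega_m^{-1}\omega_{\nu'}-\omega_{\nu'}\omega_m^{-1}\omega_\nu$,
where $\nu,\nu'\in\Delta$ have heights $\le j$ and $>j$. Such an operator
vanishes if $m$ lies on the segment $[\nu,\nu']$. Otherwise it is a
multiple of $\omega_{\nu+\nu'-m}$. For $m$ on the right boundary the point
$\nu+\nu'-m$ is strictly to the left of this segment, hence strictly to the
left of the right boundary. The left boundary is similar.

Expand $\delta p_m$ in the $r_\nu$, and let $s_m$ be the sum of the terms
with $\deg_+\ge0$. The origin does not occur in the expansion, because
$\CT\tr\delta p_m=0$. Therefore $\deg_-s_m<0$. Let $\Delta^\circ$ be the
set of interior lattice points of $\Delta$, and let $\Delta'$ be the set of
all its lattice points except the top vertex. For $m\in\Delta'$ we have the
differentials
\begin{equation}
\br_m=(r_m;0,0),\qquad \bs_m=(s_m;p_m,0). \label{rs}
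\end{equation}
All $\bs_m$ are strict, and $\br_m$ is strict for $m\in\Delta^\circ$. For
interior $m$ these are the differentials of the first and second kind. For
$m$ on the boundary $\br_m$ is of the third kind. Whenever the pairings are
defined, (\ref{pair}) gives
\begin{equation}
\br_m\circ\br_{m'}=0,\qquad \br_m\circ\bs_{m'}=\delta_{mm'}. \label{can}
\end{equation}

\st{Proposition 1.} {\it The following are bases:
\begin{align*}
H^<&:\quad \br_m\ (m\in\Delta^\circ),\quad \bs_m\ (m\in\Delta');\\
H^\le&:\quad \br_m\ (m\in\Delta'),\quad \bs_m\ (m\in\Delta^\circ);\\
H\ \,&:\quad \br_m\ (m\in\Delta^\circ),\quad \bs_m\ (m\in\Delta^\circ).
\end{align*}
The pairings on $H^<\times H^\le$ and on $H\times H$ are non-degenerate.}

\pf Take a class in $H^<$ or $H^\le$. By Lemma 1 over $\C[z^{\pm1}]$ we
may assume that $a$ vanishes outside row $0$. By Lemma 1 applied to
$a-\delta u_\pm$ with $\xi=0$, we may assume the same for $\delta u_\pm$.
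Then $u_\pm$ are series in the $p_m$.

By Lemma 1 again, we may drop from $u_+$ the terms with $m$ strictly to the
right of $\Delta$, and from $u_-$ those with $m$ strictly to the left. The
sums become finite. Let $v$ be $u_-$ plus the part of $u_+$ lying strictly
to the left of $\Delta$. Subtracting $(\delta v;v,v)$ and dropping terms
once more, we reach $u_-=0$ and $u_+=\sum_{m\in\Delta'}\alpha_mp_m$. After
subtracting $\sum\alpha_m\bs_m$ there remains a triple $(a;0,0)$. By the
bounds on degrees it is a combination of the $\br_m$ with $m\in\Delta'$,
and in the strict case with $m\in\Delta^\circ$.

Now work in $H^\le$ and use (\ref{bdry}). For $m$ on the right boundary
$s_m=0$, and $\bs_m$ is exact by Lemma 1. For $m$ on the left boundary
$(\delta p_m;p_m,0)$ is exact. So $\bs_m$ is equivalent to
$(s_m-\delta p_m;0,0)$, which is a combination of the $\br_\nu$ with
$\nu\in\Delta^\circ$.

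Thus the three families span the three spaces. By (\ref{can}) the matrices
of the two pairings on these families are block triangular with invertible
blocks. This proves independence and non-degeneracy. \QED

So $\dim H=2g$ and $\dim H^<=\dim H^\le=2g+n-1$. A {\it canonical} basis of
$H$ is one which satisfies (\ref{can}) and $\bs_m\circ\bs_{m'}=0$. It is
obtained by the replacement
$\bs_m\to\bs_m-\frac12\sum_{\nu\in\Delta^\circ}(\bs_m\circ\bs_\nu)\br_\nu$.

\section{Solutions of the Baxter equation.}

Let $\cO$ be the ring of entire functions which grow at most exponentially
in each horizontal strip, with a rate that may depend on the strip. For
$f\in\cO$ let $\ord_\pm f\in[-\infty,\infty]$ be the infimum of those $d$
for which $f=O(|z|^{\pm d})$ as $\text{Re}\,\z\to\pm\infty$ in every strip.
The shifts preserve the order. Functions of order $-\infty$ form an ideal,
and we denote the quotient ring by $\cA_\pm$. Asymptotic expansions at an
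end are equalities in this ring.

\st{Lemma 2.} {\it
(i) If $\ord f_k\to-\infty$, then $\sum f_k$ has a unique sum in $\cA_\pm$,
in the sense that the orders of the remainders tend to $-\infty$.
\newline
(ii) The equation $(w-1)f=F$ is solvable in $\cO$. It is solvable in
$\cA_\pm$ with $\ord f\le\ord F$.
\newline
(iii) The $w$-invariant elements of $\cO$ and of $\cA_\pm$ form the rings
$\C[Z,Z^{-1}]$ and $\C((Z^{\mp1}))$.
\newline
The same holds with $W,z$ in place of $w,Z$.}

\pf We treat the end $+$. Let $x=\text{Re}\,\z$ and
$\chi(\z)=\int_{-\infty}^\z e^{-\pi t^2}dt$. Then $\chi=1$ in $\cA_+$ and
$\chi=0$ in $\cA_-$.

For (i), omit finitely many terms and choose $0>d_k>\ord f_k$ with
$d_k\to-\infty$. If $x_k$ is large enough, then
$|\chi(\z-x_k)f_k|\le2^{-k}\min(1,|z|^{d_k})$ for $|\text{Im}\,\z|\le k$.
The required sum is $\sum\chi(\z-x_k)f_k$. Uniqueness is clear.

An invariant element of $\cO$ is a holomorphic function of $Z\in\C^*$ of
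polynomial growth. This proves the first half of (iii).

For (ii), fix the strip $|\text{Im}\,\z|\le\eta=\text{Re}\,\beta+2$. On
this whole strip $\chi F$ is $O(e^{cx})$ for all large positive $c$, and
$(1-\chi)F$ is $O(e^{cx})$ for all large negative $c$. So each of the two
parts equals $\int_{\text{Re}\,s=c}\widehat F(s)e^{s\z}ds$ with
$\widehat F(s)=O(e^{-\eta|\text{Im}\,s|})$. Choose the line of integration
away from the zeros of $e^{i\beta s}-1$. Since $\text{Re}\,\beta>0$, this
function is bounded away from zero on the line. Hence
$$\int_{\text{Re}\,s=c}\frac{\widehat F(s)e^{s\z}}{e^{i\beta s}-1}\,ds$$
is a solution for that part, and is $O(e^{cx})$ for
$|\text{Im}\,\z|\le\eta-1$. The equation continues it to an element of
$\cO$.

For $\chi F$ we may take $e^{cx}$ of the size $|z|^d$ with any $d>\ord F$
outside a discrete set. This gives a solution of order at most $d$. Two
solutions differ by a Laurent polynomial in $Z$, and the orders of such
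polynomials form a discrete set. So if $\ord F$ is finite and $d$ is close
to it, the solution has order at most $\ord F$. If $\ord F=-\infty$, we
take $f=0$ in $\cA_+$. In this case we have also shown that any solution in
$\cO$ is approximated to every order by Laurent polynomials in $Z$. This is
the second half of (iii). \QED

Let $\cM$ and $\cM_\pm$ be the spaces of $N\times N$ matrices over $\cO$
and $\cA_\pm$. We extend (\ref{deg}) to them and introduce the commuting
operators
$$\sigma X=A^{-1}(wX)A,\qquad \wt\sigma X=WX,\qquad
\delta=\sigma-1,\qquad \wt\delta=\wt\sigma-1 .$$
The $\wt\sigma$-invariant matrices form $M$ and $M_\pm$. We have
$w(X,X')=(\sigma X,\sigma X')$ and $W(X,X')=(\wt\sigma X,\wt\sigma X')$.
Call a matrix {\it unimodular} if it and its inverse have order $\le0$.

Fix an end, and let $e$ run over the sides of $\Delta$ on the corresponding
boundary. On the side $e$ we have $h(j)=h_e-\mu_ej$ for
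$j_e\le j\le j_e+d_e$. The slopes $\mu_e$ are distinct rational numbers.
The indices $j_e\le j<j_e+d_e$ form the {\it block} $e$, and $1_e$ is the
coordinate projector on it. Put $\Gamma_\mu=e^{-i\pi\mu\z^2}$, so that
$$w^j\Gamma_\mu=e^{i\ga\mu j^2}z^{\mu j}\,\Gamma_\mu,\qquad
W^j\Gamma_\mu=e^{i\pi^2\mu j^2/\ga}Z^{\mu j}\,\Gamma_\mu .$$

\st{Lemma 3.} {\it Equation (\ref{sys}) has a solution $\Phi=DYE$ in
$\cM_\pm$ with the following properties.
\newline
(i) $E$ is diagonal, with entries of the form $\Gamma_{\mu_e}e^{\lambda\z}$
in the block $e$. The matrix $Y$ and its block diagonal part $Y'$ are
unimodular.
\newline
(ii) Put $\Pi_e=\Phi1_e\Phi^{-1}$. If a column $\psi$ solves (\ref{sys})
and $\ord(\Gamma_{\mu_e}^{-1}\psi)<\infty$, then $\Pi_e\psi=\psi$.
\newline
(iii) The matrix $G=DYY'^{-1}D^{-1}$ belongs to $M_\pm$, and
$\Pi_e=G1_eG^{-1}$.}

\pf Fix $e$, and let $\ell$ be the denominator of $\mu=\mu_e$. The
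operator $z^{-h_e}\Gamma_\mu^{-1}P\,\Gamma_\mu$ equals $P_e(w)$ plus terms
with positive powers of $z^{\mp1/\ell}$. The polynomial $P_e$ has constant
coefficients and $d_e$ non-zero roots. Write each distinct non-zero root as
$e^{i\beta\lambda}$. The functions $\z^se^{\lambda\z}$, with $s$ less than
the multiplicity, are $d_e$ solutions of $P_e(w)\phi=0$. The operator
$P_e(w)$ maps $e^{\alpha\z}\C[\z]$ onto itself for every $\alpha$. So each
of these solutions extends recursively to a series
$$\phi=e^{\lambda\z}\Bigl(\z^s+\sum_{k\ge1}c_k(\z)z^{\mp k/\ell}\Bigr),
\qquad c_k\in\C[\z],$$
with $P(\Gamma_\mu\phi)=0$. The series has a sum by Lemma 2.

Take $(w^j(\Gamma_\mu\phi))_j$ as the columns of $\Phi$ in the block $e$,
and $\Gamma_\mu z^{h_e}e^{\lambda\z}$ as the entries of $E$. The entries of
$Y$ are then
$z^{h(j)+\mu j-h_e}e^{i\ga\mu j^2}e^{-\lambda\z}w^j\phi$. They have
negative order unless $j_e\le j\le j_e+d_e$. So, up to terms of negative
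order, $Y$ is a block triangular polynomial matrix. The determinants of its
diagonal blocks are non-zero constants, being multiples of confluent
Vandermonde determinants. A geometric series now inverts $Y$ and $Y'$,
which proves (i).

In (ii), a component of $\Phi^{-1}\psi$ in a block $e'$ is $w$-invariant
and equals $\Gamma_{\mu_e-\mu_{e'}}f$ with $\ord f<\infty$. Invariance
gives $\ord f=\ord f\pm(\mu_e-\mu_{e'})$. Hence $f=0$ for $e'\ne e$.

Apply (ii) to the columns of $W\Phi$. We get $W\Phi=\Phi C$ with block
diagonal $C$. The block diagonal part $\Phi'$ of $\Phi$ then satisfies
$W\Phi'=\Phi'C$. So $G=\Phi\Phi'^{-1}$ is $W$-invariant, which proves
(iii). \QED

The projections $X\mapsto\Pi_eX\Pi_{e'}$ commute with $\sigma$ and
$\wt\sigma$ and do not raise the degree. We call the sum of the components
with $e\ne e'$ the {\it oscillating} part of $X$. Let $\cL^\le_\pm$ and
$\cL^<_\pm$ consist of the matrices in $\cM_\pm$ which have no oscillating
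part and have degree $\le0$ and $<0$ respectively. We write $\cL_\pm$ in
statements valid in both versions.

\st{Lemma 4.} {\it
(i) Both $\delta$ and $\wt\delta$ map $\cL_\pm$ onto itself.
\newline
(ii) For oscillating $X\in M_\pm$ there is a unique oscillating
$l\in M_\pm$ with $\delta l=X$. The degrees of $l$ and $\sigma l$ do not
exceed $\deg X$.}

\pf Write $X=\Phi X_1\Phi^{-1}=GX_2G^{-1}$. Then $\sigma$ acts on the
entries of $X_1$ by $w$, and $\wt\sigma$ acts on the entries of $X_2$ by
$W$. Moreover,
$$\deg X=\ord(EX_1E^{-1})=\ord(D^{-1}X_2D).$$
So in either description $\cL_\pm$ consists of the block diagonal matrices
with a finite bound on the order of each entry. Part (i) follows from
Lemma 2.

If $X=\Pi_eX\Pi_{e'}$, the same formula gives
$\deg\sigma X=\deg X\pm(\mu_{e'}-\mu_e)$. Hence for $e\ne e'$ the operator
$\delta$ is injective on this component of $M_\pm$. One of the two series
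$-\sum_{k\ge0}\sigma^kX$ and $\sum_{k\ge1}\sigma^{-k}X$ converges, and it
gives $l$. \QED

\st{Proposition 2.} {\it Equation (\ref{sys}) has a solution
$\Psi\in GL_N(\cO)$. It is unique up to a right factor from
$GL_N(\C[Z^{\pm1}])$, and it satisfies a dual equation}
\begin{equation}
W\Psi=\Psi B(Z),\qquad B\in GL_N(\C[Z^{\pm1}]). \label{dual}
\end{equation}

\pf Local holomorphic solutions of (\ref{sys}) are the sections of a
vector bundle on the cylinder $\C/i\beta\mathbb{Z}$, which is $\C^*$ with
coordinate $Z$. We extend this bundle to $Z=\infty$. Represent $\Phi$ by a
matrix over $\cO$. Take a smooth compactly supported function $\rho$ with
$\sum_k\rho(y+k\,\text{Re}\,\beta)=1$, and put
$$F=\sum_{k\in\mathbb{Z}}\rho(\text{Im}\,\z+k\,\text{Re}\,\beta)\,
(A^{-1}w)^k\Phi .$$
This is an exact smooth solution of (\ref{sys}). In every strip $F-\Phi$
and all its derivatives decrease faster than any exponential at our end. So
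$F$ is a smooth frame in a punctured neighbourhood of $Z=\infty$, and the
form $\theta=F^{-1}\bar\partial F$ extends smoothly by zero to this point.

For any smooth matrix $(0,1)$-form $\theta$ in one variable, the equation
$\bar\partial U+\theta U=0$ has a smooth invertible local solution
\cite{km}. The holomorphic frame $FU$ defines the extension. We do the same
at $Z=0$.

Every holomorphic vector bundle on the sphere is a sum of line bundles
\cite{gr}. So our bundle has a holomorphic frame $\Psi$ over $\C^*$ which
is meromorphic at $0$ and $\infty$. The matrices $\Psi^{\pm1}$ are entire
in $\z$. They grow at most exponentially in a fundamental strip, and by
(\ref{sys}) in every strip. The ratio of two such solutions is
$w$-invariant, and $W\Psi$ is again a solution. Lemma 2 completes the
proof. \QED

In particular, $\delta$ and $\wt\delta$ map $\cM$ onto itself, since
$\sigma(\Psi X\Psi^{-1})=\Psi(wX)\Psi^{-1}$.

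\section{Deformed Abelian integrals.}

Call a differential {\it reduced} if $a-\delta u_\pm\in\cL_\pm$. By
Lemma 4(ii), every differential becomes reduced after adding unique
oscillating matrices to $u_\pm$, and this does not change its class. By the
same lemma, a reduced differential is exact if and only if it has the form
$(\delta v;v+l_\pm)$ with $l_\pm\in M_\pm\cap\cL_\pm$. From now on we use
reduced representatives.

Cycles are defined by exchanging the two shifts. Let $\wt M$ and
$\wt M_\pm$ be the spaces of $\sigma$-invariant matrices in $\cM$ and
$\cM_\pm$. They consist of the matrices $\Psi C(Z)\Psi^{-1}$, where $C$ is
a Laurent polynomial or a Laurent series. The operator $\wt\sigma$ acts
through the dual equation: $C\mapsto B(WC)B^{-1}$.

\st{Definition 3.} A {\it cycle} is a triple $\bc=(c;U_+,U_-)$ with
$c\in\wt M$, $U_\pm\in\wt M_\pm$ and $c-\wt\delta U_\pm\in\cL_\pm$. It is
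exact if it equals $(\wt\delta V;V+l_\pm)$ with $V\in\wt M$ and
$l_\pm\in\wt M_\pm\cap\cL_\pm$. The two versions of $\cL_\pm$ give quotient
spaces $\wt H^<$ and $\wt H^\le$, and $\wt H$ is the image of the first in
the second. The intersection $\circ$ of cycles is given by (\ref{pair})
with $\wt\sigma$, $\wt\delta$ and the constant term in $Z$.
\medskip

As in Section 2, the intersection is skew-symmetric and depends only on
classes. For real $\Lambda$ put
$$IF=\int_\Lambda^{\Lambda+i\beta}F\,d\z,\qquad
\wt IF=\int_\Lambda^{\Lambda+i/\beta}F\,d\z .$$
Cauchy's theorem for a parallelogram gives
\begin{equation}
I(W-1)F=\wt I(w-1)F . \label{par}
\end{equation}

\st{Definition 4.} Let $\ba=(a;u_\pm)$ be a differential and
$\bc=(c;U_\pm)$ a cycle, at least one of them strict. The {\it deformed
Abelian integral} is
\begin{align}
\langle\ba,\bc\rangle&=\lim_{\Lambda_\pm\to\pm\infty}
\Bigl(\ \int_{\Lambda_-}^{\Lambda_+}(a,c)\,d\z
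-\mathcal{B}_+(\Lambda_+)+\mathcal{B}_-(\Lambda_-)\Bigr),\label{int}\\
\mathcal{B}_\pm&=I(u_\pm,c)+\wt I(a-\delta u_\pm,U_\pm).\nonumber
\end{align}

Here $u_\pm$ and $U_\pm$ are represented by matrices over $\cO$, or
replaced by sufficiently long partial sums. The choice does not affect the
limit, and below we omit errors of order $-\infty$. The derivative of the
bracket with respect to $\Lambda_\pm$ is
$\pm(a-\delta u_\pm,c-\wt\delta U_\pm)$. It decreases exponentially, so the
limit exists.

By (\ref{par}) we have $\wt I(\delta u,U)=I(u,\wt\delta U)$. Hence
\begin{equation}
\mathcal{B}_\pm=\wt I(a,U_\pm)+I(u_\pm,c-\wt\delta U_\pm), \label{sym}
\end{equation}
and the definition is symmetric under duality.

For $a=r_m$ the integrand is a sum of products $\varphi^*\omega_m\varphi$.
Here $\varphi$ solves (\ref{bax}), and $\varphi^*$ is an entry of column
$0$ of $\Psi^{-1}$, which solves the transposed equation.

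\section{Riemann bilinear relation.}

\st{Theorem.} {\it Let $P$ be any Baxter operator (\ref{bax}), and let
$\ga\in\C\setminus(-\infty,0]$. The integrals (\ref{int}) depend only on
the classes of $\ba$ and $\bc$. The space $\wt H$ is symplectic of
dimension $2g$. For any basis of $\wt H$ with $R_k\circ S_j=\delta_{kj}$
and $R_k\circ R_j=S_k\circ S_j=0$, and for any $\ba,\bb\in H$,
\begin{equation}
\sum_{k=1}^g\bigl(\langle\ba,R_k\rangle\langle\bb,S_k\rangle-
\langle\ba,S_k\rangle\langle\bb,R_k\rangle\bigr)=\ba\circ\bb .\label{rbr}
\end{equation}
Further, $\wt H^\le$ and $\wt H^<$ have dimension $2g+n-1$ and are dual to
each other. If $\bc^k$ and $\bc_k$ are their bases with
$\bc^k\circ\bc_j=\delta_{kj}$, then for $\ba\in H^<$ and $\bb\in H^\le$}
\begin{equation}
\sum_{k=1}^{2g+n-1}\langle\ba,\bc^k\rangle\langle\bb,\bc_k\rangle
=\ba\circ\bb . \label{rbr3}
\end{equation}

\pf As in Riemann's argument, we use the primitive function of one of the
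differentials. Fix one version of $\cL_\pm$. By a {\it primitive} we mean a
matrix $f\in\cM$ with $\delta\wt\delta f=0$, together with decompositions
\begin{equation}
f=v_\pm+V_\pm+l_\pm,\qquad
v_\pm\in M_\pm,\quad V_\pm\in\wt M_\pm,\quad l_\pm\in\cL_\pm .\label{prim}
\end{equation}
A primitive defines a differential and a cycle:
$$\bb=(\delta f;v_+,v_-),\qquad \bb^\vee=(\wt\delta f;V_+,V_-).$$

Every reduced differential $(b;v_\pm)$ arises in this way. Indeed, solve
$\delta f=b$ in $\cM$, and solve $\delta l_\pm=b-\delta v_\pm$ in $\cL_\pm$
by Lemma 4. Then $V_\pm=f-v_\pm-l_\pm$ is $\sigma$-invariant.

Suppose that $\bb$ is exact, $\bb=(\delta v;v+l'_\pm)$. Then $V=f-v$ lies
in $\wt M$, and $\bb^\vee=(\wt\delta V;V-l_\pm-l'_\pm)$ is exact. Both
arguments remain valid when the two shifts are exchanged. Therefore
$\bb\mapsto\bb^\vee$ defines isomorphisms
\begin{equation}
H^<\to\wt H^<,\qquad H^\le\to\wt H^\le,\qquad H\to\wt H . \label{iso}
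\end{equation}

Let us compute $\langle\ba,\bb^\vee\rangle$ when $\ba$ or the primitive is
strict. The integrand is $(a,\wt\delta f)=(W-1)(a,f)$. So the integral in
(\ref{int}) is the difference of the values of $\wt I(a,f)$ at the two
ends. We use (\ref{sym}), in which $c-\wt\delta V=\wt\delta l$, and then
(\ref{par}). Apart from the sign $\pm$, an end contributes
\begin{align*}
\wt I(a,f-V)-I(u,\wt\delta l)
&=\wt I\bigl[(a,v+l)-(\sigma u,\delta l)-(\delta u,l)\bigr]\\
&=\wt I\bigl[(a,v)-(\sigma u,b-\delta v)\bigr]+\wt I(a-\delta u,l).
\end{align*}
The last term tends to zero, because its integrand has negative order. The
other integrand is a Laurent series in $z$, so its integral tends to
$i/\beta$ times its constant term. By (\ref{parts}) this constant term is
the one in (\ref{pair}). Together with the dual computation this gives
\begin{equation}
\langle\ba,\bb^\vee\rangle=\frac i\beta\ \ba\circ\bb,\qquad
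\langle\bb,\bc\rangle=i\beta\ \bc\circ\bb^\vee . \label{key}
\end{equation}

These formulae show that the integrals depend only on classes. They also
give $\bb^\vee\circ\ba^\vee=\beta^{-2}\,\ba\circ\bb$. So the statements
about the spaces of cycles follow from (\ref{iso}) and Proposition 1.

By the second formula in (\ref{key}),
$$\bb^\vee=\sum_k(\bb^\vee\circ\bc_k)\,\bc^k
=\frac i\beta\sum_k\langle\bb,\bc_k\rangle\,\bc^k .$$
Substituting this into the first formula we get (\ref{rbr3}). The same
argument in $\wt H$, with the dual bases $(R_k,S_k)$ and $(S_k,-R_k)$,
gives (\ref{rbr}). \QED

\st{Corollary 1.} {\it In canonical bases of $H$ and $\wt H$,}
$$\begin{pmatrix}\langle\br,R\rangle&\langle\br,S\rangle\\
\langle\bs,R\rangle&\langle\bs,S\rangle\end{pmatrix}\in Sp(2g,\C).$$

\section{Dual Baxter equations. Hyper-elliptic case.}

The Theorem needs no quantization condition. In this section we consider
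the situation of \cite{sm}, where the dual equation is itself a Baxter
equation, and we make the cycles explicit.

Let $\wt P=\sum T_j(Z)W^j$ have the same polygon as $P$, with $T_0=1$. We
denote the matrices attached to it by $\wt A,\wt D,\wt G,\wt\Pi_e$. Suppose
that $\varphi\in\cO$ solves $P\varphi=\wt P\varphi=0$, and that the quantum
Wronskian $\det(w^jW^k\varphi)$ is invertible in $\cO$. Then we may take
$\Psi=(w^jW^k\varphi)$ and $B=\wt A^T$. The map
$$\iota(X)=\Psi X^T\Psi^{-1}$$
preserves the trace form. It takes the operators $\sigma,\wt\sigma$ of
$\wt P$ to the operators $\wt\sigma,\sigma$ of $P$.

\st{Proposition 3.} {\it Suppose that for every side $e$ the diagonal
block $e$ of $D^{-1}\Pi_e\Psi\wt D^{-1}$ is a scalar function times a
unimodular matrix. Then $\iota$ identifies the reduced differentials of
$\wt P$ with the cycles of $P$, preserving strictness, exactness and the
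pairing. So the formulae (\ref{dp}), (\ref{rs}) for $\wt P$ provide bases
of cycles.}
\medskip

The condition is empty for sides of height one.

\pf The columns of $(\Pi_e\Psi)^T$ solve the system for $\wt P$, and they
have order $<\infty$ after division by $\Gamma_{\mu_e}$. By Lemma 3(ii) they
are fixed by $\wt\Pi_e$. Since $\sum_e\Pi_e=1$, we get
$\Pi_e\Psi=\Psi\wt\Pi_e^T$, that is $\iota(\wt\Pi_e)=\Pi_e$.

Hence $\Psi'=G^{-1}\Psi(\wt G^T)^{-1}$ is block diagonal. The diagonal
blocks of $G$ and $\wt G$ are unit matrices, so the block $e$ of $\Psi'$ is
the diagonal block $e$ of $\Pi_e\Psi$. Now the identity
$$G^{-1}\iota(X)G=\Psi'(\wt G^{-1}X\wt G)^T\Psi'^{-1}$$
and the hypothesis show that $\iota$ preserves the degree of matrices
without oscillating part. So it identifies the spaces $\cL_\pm$ of the two
operators. \QED

Let us turn to the hyper-elliptic case
$$P=1-t(z)w+w^2,\qquad \wt P=1-T(Z)W+W^2,$$
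with polynomials $t,T$ of degree $g+1$. The function of \cite{sm} is
$\Q=wW\varphi$. We assume the properties used in \cite{qaf,sm}: the
Wronskian relation $\det\Psi=1$, the bound $\ord_-\Q\le0$, and the
asymptotic form
\begin{equation}
\Q=(zZ)^{-\frac{g+1}2}\bigl(\Gamma_{g+1}f_1+\Gamma_{-g-1}f_2\bigr)
\quad\text{in }\cA_+,\qquad \ord_+f_{1,2}\le0. \label{as}
\end{equation}
The two right sides of $\Delta$ have height one. On the left there is one
vertical side, for which $D=\wt D=1$ and $\Psi$ is unimodular. So
Proposition 3 applies.

Write $\psi=(x,y)^T$ and
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. To a
quadratic form $\psi^T\mathsf{a}\psi$ with symmetric $\mathsf{a}$ we
associate the matrix $J\mathsf{a}$. Since $A^{-1}J=JA^T$, the operator
$\sigma$ acts on forms by $z\to q^2z$, $x\to y$, $y\to ty-x$. The non-zero
products of monomials are $(x^2,y^2)=-1$ and $(xy,xy)=\frac12$.

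Let $\tau_k$ be the coefficient of $z^k$ in $t$. Put
$\theta_k=z^{-k}t-\tau_k$ and $\kappa=2xy-ty^2$, and let $[\ ]_>$,
$[\ ]_<$ denote the parts with positive and negative powers of $z$. For
$1\le k\le g$ the forms used in \cite{sm} are, up to normalization,
\begin{align*}
\mathsf{r}_k&=z^ky^2,&
\mathsf{p}_k&=z^{-k}(x^2+q^{2k}y^2)-\tau_k\,xy,\\
\mathsf{s}_k&=[\theta_k]_>\,\kappa,&
\mathsf{s}_k^-&=[\theta_k]_<\,\kappa+(q^{2k}-q^{-2k})z^{-k}y^2 .
\end{align*}
Direct substitution gives
$\delta\mathsf{p}_k=-\mathsf{s}_k-\mathsf{s}_k^-$. Since
$\deg_\pm\kappa=0$, the triples
$$\br_k=(\mathsf{r}_k;0,0),\qquad\bs_k=(\mathsf{s}_k;-\mathsf{p}_k,0)$$
are strict differentials. Clearly $\br_k\circ\br_j=0$ and
$\br_k\circ\bs_j=\delta_{kj}$. From $(\kappa,\mathsf{p}_k)=\theta_k$,
$(\kappa,\kappa)=2$ and $(\kappa,y^2)=0$ we get
$(\kappa,\sigma\mathsf{p}_k)=-\theta_k$. Therefore
$$\bs_k\circ\bs_j=\CT\bigl[(\mathsf{s}^-_k,\mathsf{p}_j)+
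(\sigma\mathsf{p}_k,\mathsf{s}_j)\bigr]
=\CT\bigl([\theta_k]_<\theta_j-\theta_k[\theta_j]_>\bigr)=0 .$$
So this is a canonical basis of $H$. The dual forms give, through $\iota$,
a canonical basis $R_k,S_k$ of $\wt H$.

For two forms $\mathsf{a}$, $\mathsf{c}$ the integrand in (\ref{int}) is
$\tr(\mathsf{a}\Psi\mathsf{c}\Psi^T)$. For $\br_k$ and $R_j$ it equals
$z^kZ^j\Q^2$. In general it is the integrand of \cite{sm}, with the shifts
placed symmetrically on the two factors $\Q$. If we insert the above
triples into (\ref{int}) without reducing them, we obtain the regularized
integrals of \cite[Section 3]{sm} with the cut-offs sent to infinity.

It remains to check that reduction does not change these values. It is
needed only at the end $+$, where it adds oscillating terms $l$ to $u$ and
$\wt l$ to $U$. The term $\wt l$ drops out of $\mathcal{B}_+$, because
$a-\delta(u+l)$ has no oscillating part. By (\ref{sym}) the term $l$
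changes $\mathcal{B}_+$ by $IF$, where $F=(l,c-\wt\delta U)$.

By (\ref{as}), the matrix $(zZ)^{-\frac{g+1}2}D^{-1}\Psi\wt D^{-1}$ grows
more slowly than any exponential along the positive real axis. Its
determinant is $1$, so the same is true of its inverse. Hence
$(X,\iota(X'))$ decreases exponentially along this axis whenever $X$ and
$X'$ have negative degrees for $P$ and $\wt P$ respectively. By
Lemma 4(ii) this applies to $F$ and to $wF=(\sigma l,c-\wt\delta U)$. So
$F$ decreases exponentially on both edges of the half-strip
$0\le\text{Im}\,\z\le\text{Re}\,\beta$, $\text{Re}\,\z>0$. By the
Phragm\'en--Lindel\"of principle it does so inside as well, and $IF\to0$.

The integrals of \cite{sm} carry the extra factor $\pi\beta$, while
$\bs_k$ and $S_k$ are divided there by $i\ga$ and $i\pi$. Since
$(\pi\beta)^2/(i\ga\cdot i\pi)=-1$, this only reverses the order of the two
terms in (\ref{rbr}), in agreement with \cite{sm}. We have proved the
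following.

\st{Corollary 2.} {\it Whenever a function $\Q$ with the above properties
is given, the bilinear relations of \cite{sm} between the integrals of the
$2g$ basic differentials hold. This is true for every
$\ga\in\C\setminus(-\infty,0]$, in particular for every $\ga>0$, including
rational multiples of $\pi$.}

\end{document}
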